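\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\DeclareMathOperator{\conv}{conv}

\title{A short proof of the lower bound on the intersection spectrum of
$3$-chromatic intersecting hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The intersection spectrum of a hypergraph records the numbers of vertices
that two distinct edges can share. Settling a problem of Erd\H{o}s and
Lov\'asz, Buci\'c, Glock and Sudakov proved that the spectrum of a
$k$-uniform $3$-chromatic intersecting hypergraph has
$\Omega(k^{1/2}/\log k)$ elements. We give a short, self-contained proof of
their theorem, which needs neither dependent random choice nor Ramsey type
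arguments. It repeatedly shrinks a family of edges by the pigeonhole
principle and keeps track of a single number, the distance from the origin
to the convex hull of the family.
\end{abstract}

\section{Introduction}

A hypergraph $H$, with finite vertex set $V(H)$ and edge set $E(H)$, has
\emph{property B}, or is \emph{$2$-colorable}, if some red/blue coloring of
its vertices leaves no edge monochromatic. It is \emph{$k$-uniform} if all
its edges have $k$ vertices. Erd\H{o}s and Hajnal~\cite{EH} asked how few
edges a $k$-uniform hypergraph without property~B can have, and
Erd\H{o}s~\cite{E} showed that at least $2^{k-1}$ are needed.

Erd\H{o}s and Lov\'asz~\cite{EL} took up this subject for
\emph{intersecting} hypergraphs, those with no two disjoint edges. For
$k\ge2$, three colors always suffice for such a hypergraph, so it is
\emph{$3$-chromatic} precisely when it lacks property~B. One of their
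questions concerns the \emph{intersection spectrum}
\[
I(H)=\{|E\cap F| : E,F\in E(H),\ E\ne F\}.
\]
They proved that a $k$-uniform $3$-chromatic intersecting hypergraph has
$\max I(H)=\Omega(k/\log k)$, a result also due to Shelah, and that
$|I(H)|\ge3$ when $k$ is large. In the other direction, iterating the Fano
plane gives examples with $|I(H)|=(k-1)/2$ whenever $k$ is a power of~$3$.
Their question whether $|I(H)|$ must tend to infinity with $k$ was open from
1973 until Buci\'c, Glock and Sudakov~\cite{BGS} answered it with a
polynomial bound.

\begin{theorem}[Buci\'c, Glock and Sudakov]\label{thm:main}
If $H$ is $k$-uniform, $3$-chromatic and intersecting, then
$|I(H)|=\Omega(k^{1/2}/\log k)$.
\end{theorem}

The proof in~\cite{BGS} passes to smaller and smaller families of edges with
larger and larger intersections. To move from one intersection size to the
next, it finds a structured pair of families by dependent random choice,
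analyzes in two cases how the members of one family meet a fixed edge, and
compares several average intersection sizes. Its authors note that Ramsey
type arguments can replace dependent random choice, and sketch a somewhat
simpler version which gives $k^{1/3-o(1)}$. We are not aware of any other
proof.

In this paper we give a simpler proof of Theorem~\ref{thm:main}, in the
explicit form
\begin{equation}\label{eq:explicit}
|I(H)|+1\ge\frac{\sqrt k}{34\log_2(2k)}\qquad\text{for all }k\ge4.
\end{equation}
We keep from~\cite{BGS} the plan of shrinking an exponentially large family
while its intersections grow. What is new is that we measure progress by the
distance from the origin to the convex hull of the family. With this measure,
every step is one application of the pigeonhole principle to an arbitrary
family, and no structure has to be carried from one step to the next.

\section{Intersection spectrum via convex hulls}

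We first record two standard facts, with their proofs. We then describe the
strategy and prove Theorem~\ref{thm:main}.

\subsection{Preliminaries}

The first fact is the bound of Erd\H{o}s~\cite{E} quoted above.

\begin{theorem}\label{thm:erdos}
If a $k$-uniform hypergraph $H$ is not $2$-colorable, then
$|E(H)|\ge2^{k-1}$.
\end{theorem}

\begin{proof}
A uniformly random $2$-coloring has $2^{1-k}|E(H)|$ monochromatic edges on
average, and it always has at least one.
\end{proof}

We identify each edge of a $k$-uniform hypergraph $H$ with its indicator
vector in $\mathbb R^{V(H)}$, so that $\langle E,F\rangle=|E\cap F|$ and
$\|E\|=\sqrt k$. For a nonempty family $S\subseteq E(H)$, let $c_S$ be the
point of the convex hull $\conv(S)$ nearest to the origin, and put
\[
\phi(S)=\|c_S\|^2 .
\]
Clearly $0\le\phi(S)\le k$. The second fact comes from the usual optimality
condition for the nearest point of a polytope (see, for
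example,~\cite{W,GJ}).

\begin{prop}\label{prop:nearest}
Let $S\subseteq E(H)$ be nonempty.
\begin{enumerate}
\item[\textup{(i)}] Every nonempty $T\subseteq S$ satisfies
$\phi(T)\ge\phi(S)+\|c_T-c_S\|^2$.
\item[\textup{(ii)}] Some edge $U\in S$ satisfies
$\langle U,c_S\rangle=\phi(S)$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $c=c_S$. For any $x\in\conv(S)$, the function
$t\mapsto\|c+t(x-c)\|^2$ on $[0,1]$ is smallest at $t=0$. Differentiating
there gives $\langle x-c,c\rangle\ge0$. Taking $x=c_T$ proves~(i), since
\[
\|c_T\|^2=\|c\|^2+2\langle c_T-c,c\rangle+\|c_T-c\|^2 .
\]
As $c$ is a weighted average of the edges $U\in S$, the nonnegative numbers
$\langle U-c,c\rangle$ have weighted average $\langle c-c,c\rangle=0$. So one
of them is zero, which proves~(ii).
\end{proof}

\subsection{Proof ideas}

We will shrink $E(H)$ to a single edge. By
Proposition~\ref{prop:nearest}(i), $\phi$ increases whenever we force the
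nearest point to move, and we have two ways to do so. Splitting the family
at a suitable vertex always raises $\phi$ by a constant, but may cost a
factor $2k$ in size. If $\phi$ is at least $2\sqrt k$ away from all
intersection sizes, then splitting by the size of the intersection with a
suitable edge raises $\phi$ by $4$ and costs only a factor~$2$. Since
$\phi\le k$, these cheap steps cannot dispose of $2^{k-1}$ edges, and
$\Omega(k/\log k)$ expensive steps must occur. But $O(\sqrt k)$ of them carry
$\phi$ past any one intersection size.

\medskip\noindent\textbf{Remark.}
Using an inequality like~(i) to bound the length of a process is the familiar
energy increment method. The closest instance we know is the analysis of
smallest enclosing balls by B\u{a}doiu and Clarkson~\cite{BC}. The split at a
vertex adapts a pigeonhole argument of Erd\H{o}s and Lov\'asz~\cite{EL},
which is also used in~\cite{BGS}.

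\subsection{Proof of Theorem~\ref{thm:main}}

Let $H$ be as in the theorem, with $k\ge4$. Put $L=I(H)\cup\{k\}$, so that
$|E\cap F|\in L$ for all edges $E,F$, distinct or not. In both claims below,
$S\subseteq E(H)$ is any family with $|S|\ge2$.

\begin{claim}\label{cl:vertex}
There is $T\subseteq S$ with $|T|\ge|S|/(2k)$ and $\phi(T)\ge\phi(S)+1/4$.
\end{claim}

\begin{proof}
Color a vertex $v$ red if the coordinate $c_S(v)$ is at least $1/2$, and blue
otherwise. As $H$ is not $2$-colorable, it has a monochromatic edge~$Y$.

Suppose $Y$ is blue. Every edge of $S$ meets $Y$, so some $v\in Y$ lies in at
least $|S|/k$ edges of $S$. Let $T$ consist of these edges. Then $c_T(v)=1$,
while $c_S(v)<1/2$.

Suppose $Y$ is red. Every edge of $S$ other than $Y$ misses a vertex of $Y$,
so some $v\in Y$ is missed by at least $(|S|-1)/k\ge|S|/(2k)$ edges of $S$.
Let $T$ consist of these edges. Then $c_T(v)=0$, while $c_S(v)\ge1/2$.

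In both cases $\|c_T-c_S\|\ge1/2$, and Proposition~\ref{prop:nearest}(i)
gives the claim.
\end{proof}

\begin{claim}\label{cl:edge}
If $|\phi(S)-\lambda|\ge2\sqrt k$ for all $\lambda\in L$, then there is
$T\subseteq S$ with $|T|\ge|S|/2$ and $\phi(T)\ge\phi(S)+4$.
\end{claim}

\begin{proof}
Take $U$ from Proposition~\ref{prop:nearest}(ii). For every $F\in S$, the
number
\[
\langle U,F-c_S\rangle=|U\cap F|-\phi(S)
\]
is either at least $2\sqrt k$ or at most $-2\sqrt k$. This splits $S$ into two
parts; let $T$ be one of size at least $|S|/2$. Since $c_T$ is a weighted
average of the edges in $T$, we have
$|\langle U,c_T-c_S\rangle|\ge2\sqrt k$. As $\|U\|=\sqrt k$, the
Cauchy--Schwarz inequality yields $\|c_T-c_S\|\ge2$, and
Proposition~\ref{prop:nearest}(i) gives the claim.
\end{proof}

Start with $S=E(H)$. As long as $|S|\ge2$, replace $S$ by the family $T$ from
Claim~\ref{cl:edge} if that claim applies, and by the one from
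Claim~\ref{cl:vertex} otherwise. The family stays nonempty, and $\phi$ stays
in $[0,k]$ while growing by at least $1/4$ at each step. So the process ends,
with a single edge.

Claim~\ref{cl:edge} is used at most $k/4$ times. Claim~\ref{cl:vertex} is
used only when $\phi(S)$ lies in one of the intervals
$(\lambda-2\sqrt k,\lambda+2\sqrt k)$ with $\lambda\in L$, and at most
$16\sqrt k+1\le17\sqrt k$ steps start in any one such interval. Multiplying
the losses in size and applying Theorem~\ref{thm:erdos}, we get
\[
2^{k-1}\le|E(H)|\le2^{k/4}\,(2k)^{17\sqrt k\,|L|}.
\]
Hence $17\sqrt k\,|L|\log_2(2k)\ge3k/4-1\ge k/2$. Since $|L|=|I(H)|+1$, this
proves~\eqref{eq:explicit}.\qed

\section{Concluding remarks}

The same count shows that the intersection sizes can be chosen far apart. Let
$M$ be a maximal subset of $I(H)$ whose elements differ pairwise by at least
$\sqrt k$. Then Claim~\ref{cl:vertex} is used only when $\phi(S)$ is within
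$3\sqrt k$ of an element of $M\cup\{k\}$, so at most $25\sqrt k\,(|M|+1)$
times. It follows as above that
\[
|M|+1\ge\frac{\sqrt k}{50\log_2(2k)}.
\]
As $\max I(H)\ge(|M|-1)\sqrt k$, this one inequality contains both
Theorem~\ref{thm:main} and the bound $\max I(H)=\Omega(k/\log k)$ of
Erd\H{o}s, Lov\'asz and Shelah.

Since $|M|\le\sqrt k+1$, the inequality is optimal up to the logarithmic
factor. Buci\'c, Glock and Sudakov~\cite{BGS} raised the problem of proving a
linear lower bound on $|I(H)|$. That would require finding many intersection
sizes inside an interval of length $\sqrt k$, which our argument does not do.

\end{document}
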